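\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Gp}[1]{\langle #1\rangle}
\newcommand{\Mb}{\partial_M\Gamma}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Harmonic measures for distance-expanding systems]{Harmonic measures for distance-expanding\\ dynamical systems: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and R.~Qiu attached harmonic measures to an open distance-expanding map $f\colon X\to X$ by running one-sided random walks on its tile graph. They proved that the Martin boundary maps onto $X$, and that in an $a$-visual metric the harmonic measure has packing dimension $l_G/(al)$, where $l$ is the drift and $l_G$ is the Green drift. We give short, self-contained proofs of their main theorems under the same hypotheses. The dimension formula follows from Kingman's theorem and one Borel--Cantelli estimate, with no Harnack inequality, Ancona inequality, or Martin kernel. The argument also shows that the harmonic measure is exact dimensional and that $l_G$ equals the asymptotic entropy.
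\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sct:intro}

The harmonic measure of a random walk on a hyperbolic group is the law of its limit point in the Gromov boundary. Its dimension in an $a$-visual metric is governed by the quotient $h/(al)$, where $h$ is the asymptotic entropy and $l$ is the drift. Extending work of F.~Ledrappier and V.~A.~Kaimanovich on free groups, V.~Le~Prince \cite{LP07} proved that this quotient is an upper bound. S.~Blach\`ere, P.~Ha\"issinsky, and P.~Mathieu \cite{BHM11} obtained equality for symmetric finitely supported walks by means of Ancona's inequality. R.~Tanaka \cite{Ta19} later treated walks with finite first moment, without that inequality.

An expanding dynamical system has a substitute for the Cayley graph, namely the graph of tiles studied by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}. For self-similar sets, a related hyperbolic graph appears in \cite{Kai03}, and Markov chains that always move away from the root were considered by M.~Denker and H.~Sato \cite{DS01}. Z.~Li and R.~Qiu \cite{LQ24} developed the boundary theory of such chains for distance-expanding maps. The purpose of this article is to simplify their proofs, which are the only earlier ones we know.

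Let $f\colon X\to X$ be an open transitive distance-expanding map of a compact metric space, and let $\alpha$ be a sufficiently fine Markov partition. The vertices of the \emph{tile graph} $\Gamma$ are the admissible words in the alphabet $\alpha$. A word $u$ has a length, or \emph{level}, $\abs{u}$ and determines a \emph{tile} $A_u\subseteq X$. The root $o$ is the empty word, the shift $\sigma$ deletes the first letter, and $d$ is the graph distance. The Gromov boundary of $\Gamma$ is identified with $X$. Details are in Section~\ref{sct:prelim}.

Let $\{Z_n\}$ be a Markov chain on $\Gamma$, and let $P(u)$ be the law of one step from $u$. Write $p_n(u,w)$ for the $n$-step transition probabilities, and put $p=p_1$. The hypotheses of \cite{LQ24} are the following.

\medskip
\textbf{Assumptions:}
\begin{enumerate}[\hspace{2em}(A)]
\item There is an integer $R\geq1$ such that $p(u,w)>0$ implies $d(u,w)\le R$.
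\item If $p(u,w)>0$, then $\abs{w}>\abs{u}$.
\item If $\abs{w}=\abs{u}+1$ and $d(u,w)=1$, then $p(u,w)>0$.
\item $\sigma_*P(u)=P(\sigma u)$ for every $u\neq o$.
\end{enumerate}
\medskip

These hypotheses on $f$, $\alpha$, and $P$ are in force throughout. The first two theorems, both from \cite{LQ24}, concern the Martin boundary $\Mb$.

\begin{theorem}\label{thm:surj}
The identity map of $\Gamma$ extends continuously to a surjection $\Phi\colon\Mb\to X$.
\end{theorem}

\begin{theorem}\label{thm:example}
There is a choice of $(X,f)$ and $\alpha$ for which $\Phi$ is a homeomorphism for one transition probability satisfying \textup{(A)--(D)} and is not injective for another.
\end{theorem}

The walk started at $o$ converges almost surely to a point $Z_\infty\in X$. The law $\nu$ of $Z_\infty$ is the \emph{harmonic measure}. By Theorem~\ref{thm:surj}, it is also the image under $\Phi$ of the exit law on $\Mb$, which is how it is defined in \cite{LQ24}. Let $G(u,w)=\sum_{n\geq 0}p_n(u,w)$ be the Green function. The central result is the dimension formula.

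\begin{theorem}\label{thm:dim}
The limits
\[
l=\lim_{n\to\infty}\frac{\abs{Z_n}}{n}\qquad\text{and}\qquad l_G=\lim_{n\to\infty}\frac{-\log G(o,Z_n)}{n}
\]
exist and are constant almost surely. If $X$ carries an $a$-visual metric, then
\begin{equation}\label{eq:local}
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\frac{l_G}{al}\qquad\text{for $\nu$-almost every $x$.}
\end{equation}
In particular, the packing dimension and the Hausdorff dimension of $\nu$ both equal $l_G/(al)$.
\end{theorem}

In \cite{LQ24}, (\ref{eq:local}) is proved with an upper limit in place of the limit, and this gives the packing dimension only. The two equalities in the next corollary appear there as inequalities.

\begin{cor}\label{cor:entropy}
The asymptotic entropy $h=\lim_{n\to\infty}n^{-1}\bE(-\log p_n(o,Z_n))$ exists and equals $l_G$. Hence $\nu$ has Hausdorff dimension $h/(al)$.
\end{cor}

For completeness we also prove the remaining theorem of \cite{LQ24}.

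\begin{theorem}\label{thm:quasi}
There is a constant $C\geq1$ such that $C^{-1}\nu\le f_*\nu\le C\nu$.
\end{theorem}

The difficulty in Theorem~\ref{thm:dim} is to bound the measure of a ball from above. The ball can be reached through several vertices near $Z_n$, and their Green functions need not be comparable to $G(o,Z_n)$, because the walk is not irreducible. Li and Qiu overcome this with an Ancona-type inequality, a weak Harnack inequality, a lower bound for Martin kernels, and two arguments showing that favorable configurations recur along the path.

We never compare neighboring vertices. Instead we use the following observation (Lemma~\ref{lem:key}): if a nonnegative function on $\Gamma$ has bounded total mass on each level, then its value at $Z_n$ is eventually at most $n^3p_n(o,Z_n)$. Neighborhoods of the tiles of one level have bounded overlap, so the observation applies to their $\nu$-measures. For radii $r_n$ comparable to $e^{-a\abs{Z_n}}$ this gives, almost surely for large $n$,
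\begin{equation}\label{eq:chain}
p_n(o,Z_n)\le G(o,Z_n)\le\nu(B(Z_\infty,r_n))\le n^3p_n(o,Z_n).
\end{equation}
The same observation replaces the Harnack inequality in the proof that $l_G$ exists.

Lemma~\ref{lem:key} is a form of the likelihood ratio estimate used by P.~H.~Algoet and T.~M.~Cover \cite[Lemma~1]{AC88}, and similar Borel--Cantelli arguments are a familiar way to compare balls with cubes in dimension theory. For groups, the identity $h=l_G$ is due to I.~Benjamini and Y.~Peres \cite{BP94} and, in general, to Blach\`ere, Ha\"issinsky, and Mathieu \cite{BHM08}. We keep several ideas of \cite{LQ24}: the two lemmas of Section~\ref{sct:walk}, the use of Kingman's theorem after a fixed delay, the use of a deep vertex where a Martin kernel is positive, and the proof of Theorem~\ref{thm:quasi}. No result of that paper is assumed.

Section~\ref{sct:prelim} fixes notation and states the standard results that we quote. Section~\ref{sct:walk} treats shadows and the shift. Theorems~\ref{thm:surj} and~\ref{thm:example} are proved in Section~\ref{sct:martin}. Theorem~\ref{thm:dim} and Corollary~\ref{cor:entropy} are proved in Section~\ref{sct:dim}, which does not depend on Section~\ref{sct:martin}. Theorem~\ref{thm:quasi} is proved in Section~\ref{sct:quasi}. The appendix derives the geometry of $\Gamma$ directly from the definitions.

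\section{Preliminaries}\label{sct:prelim}

\subsection{Expanding maps and Markov partitions}
Let $\rho_0$ be the given metric on $X$. The map $f$ is continuous and open, and there are $\xi>0$ and $\lambda>1$ such that
\[
\rho_0(fx,fy)\geq\lambda\rho_0(x,y)\qquad\text{whenever }\rho_0(x,y)\le\xi .
\]
In particular, $f$ is injective on each set of $\rho_0$-diameter at most $\xi$. Transitivity will not be needed.

A \emph{Markov partition} is a finite cover $\alpha=\{A_i\}$ of $X$ by nonempty sets $A_i=\overline{\inter A_i}$ with disjoint interiors, such that $f(\inter A_i)$ contains every $\inter A_j$ that it meets. As in \cite{LQ24}, \emph{sufficiently fine} means that each $A_i$ has $\rho_0$-diameter less than $\xi$.

\subsection{Tile graphs and visual metrics}\label{subsct:tiles}
A word $u=u_1\dots u_n$ is \emph{admissible} if $A_{u_{i+1}}\subseteq f(A_{u_i})$ for $1\le i<n$. Its tile is $A_u=\bigcap_{i=1}^nf^{-(i-1)}A_{u_i}$. We put $A_o=X$ and $\sigma o=o$, so that $f(A_u)\subseteq A_{\sigma u}$ for all $u$. Distinct words are adjacent in $\Gamma$ if their tiles meet and their levels differ by at most $1$. Thus $d(o,u)=\abs{u}$, and level $m$ has at most $(\#\alpha)^m$ vertices.

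The Gromov product is $\Gp{u,v}=\frac12(\abs{u}+\abs{v}-d(u,v))$. The graph is \emph{hyperbolic} if $\Gp{u,w}\geq\min\{\Gp{u,v},\Gp{v,w}\}-O(1)$ uniformly. We then use the following standard facts \cite[Section~III.H.3]{BH99}. The Gromov boundary $\partial\Gamma$ consists of the sequences with $\Gp{u_i,u_j}\to\infty$, where $\{u_i\}$ and $\{v_i\}$ are identified if $\Gp{u_i,v_i}\to\infty$. The product extends to $\Gamma\cup\partial\Gamma$, and up to a bounded error it is the lower limit of the products along any representing sequences. A sequence $\{q_i\}$ in $\Gamma\cup\partial\Gamma$ converges to $x\in\partial\Gamma$ if and only if $\Gp{q_i,x}\to\infty$. A metric $\rho$ on $\partial\Gamma$ is \emph{$a$-visual} if $\rho(x,y)$ and $e^{-a\Gp{x,y}}$ agree up to a bounded factor, and such metrics exist for all small $a>0$.

The next proposition contains all the geometry we need. It is proved in the appendix.

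\begin{prop}\label{prop:geom}
The graph $\Gamma$ is hyperbolic. Its boundary is homeomorphic to $X$, in such a way that vertices $u_n$ converge to $x\in X$ if and only if $\abs{u_n}\to\infty$ and $A_{u_n}\to\{x\}$ in the Hausdorff distance. The tiles of each level cover $X$. Moreover, every $a$-visual metric has the following properties.
\begin{enumerate}[\hspace{2em}\rm(i)]
\item There is $C_0>0$ such that $\diam A_u\le C_0e^{-a\abs{u}}$ for all $u\in\Gamma$.
\item For each $c>0$ there is an integer $k\geq1$ such that, if $m\geq k$ and $V\subseteq X$ has $\diam V\le ce^{-am}$, then $\sigma^{m-k}$ is injective on $\{w:\abs{w}\geq m,\ A_w\subseteq V\}$.
\end{enumerate}
\end{prop}

We fix an $a$-visual metric $\rho$ on $X$. Balls and diameters refer to $\rho$ unless $\rho_0$ is named.

\subsection{Markov chains and Martin boundaries}
We write $\bP_u$ for the law of the walk started at $u$, and $\bP=\bP_o$. By (B), the walk visits each level at most once. Hence $G(u,w)$ is the probability of hitting $w$ from $u$, and
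\begin{equation}\label{eq:green}
\sum_{\abs{w}=m}G(u,w)\le1,\qquad G(u,v)G(v,w)\le G(u,w),
\end{equation}
where the second inequality is the Markov property at the time of hitting $v$.

By (C), $G(o,w)>0$ for all $w$. The \emph{Martin kernel} is $K(u,w)=G(u,w)/G(o,w)$, and $K(u,w)\le1/G(o,u)$ by (\ref{eq:green}). The function $K(\cdot,w)$ determines $w$, which is the unique vertex of highest level in its support. We identify $w$ with this function and let $\hG$ be the closure of $\Gamma$ under pointwise convergence. This space is compact and metrizable, and $\Mb=\hG\setminus\Gamma$. We write $K(\cdot,\zeta)$ for the function corresponding to $\zeta\in\hG$.

We use Kingman's theorem \cite{Ki68} in the following form. \emph{Let $T$ be an ergodic measure-preserving map of a probability space. If $g_n\geq0$ are measurable, $g_1$ is integrable, and $g_{n+m}\le g_n+g_m\circ T^n$ for all $n,m\geq1$, then $g_n/n$ converges almost surely to a finite constant.}

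\section{Shadows and the shift}\label{sct:walk}

The \emph{shadow} of a vertex $u$ and its trace on $X$ are
\[
\mho(u)=\{w\in\Gamma:G(u,w)>0\},\qquad S_u=\overline{\bigcup_{w\in\mho(u)}A_w}.
\]

\begin{lemma}\label{lem:shadow}
There is $C_1>0$ such that $\diam S_u\le C_1e^{-a\abs{u}}$ for all $u\in\Gamma$.
\end{lemma}

\begin{proof}
If $p(v,v')>0$, then $A_v$ and $A_{v'}$ are the ends of a chain of at most $R+1$ tiles, of levels at least $\abs{v}-R$, in which consecutive tiles meet. By Proposition~\ref{prop:geom}(i), $\diam(A_v\cup A_{v'})\le Ce^{-a\abs{v}}$ with $C=(R+1)C_0e^{aR}$. Levels increase strictly along a path of the walk, so $\diam(A_u\cup A_w)\le C\sum_{m\geq\abs{u}}e^{-am}$ for every $w\in\mho(u)$. Take $C_1=2C/(1-e^{-a})$.
\end{proof}

Along a path of the walk, the compact sets $S_{Z_n}$ therefore decrease to a single point $Z_\infty$, and $Z_n\to Z_\infty$. Every path through $w$ has its limit in $S_w$, so
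\begin{equation}\label{eq:lower}
\nu(S_w)\geq G(o,w).
\end{equation}

\begin{lemma}\label{lem:shift}
\begin{enumerate}[\rm(i)]
\item If $0\le j\le\abs{u}$, then under $\bP_u$ the process $\{\sigma^jZ_n\}_{n\geq0}$ has law $\bP_{\sigma^ju}$.
\item There is an integer $N\geq1$ such that $G(\sigma^ju,\sigma^jw)=G(u,w)$ whenever $w\in\mho(u)$ and $0\le j\le\abs{u}-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk started at $u\neq o$ never visits $o$. By (D), the conditional law of $\sigma Z_{n+1}$ given $Z_0,\dots,Z_n$ is then $P(\sigma Z_n)$. This proves (i) for $j=1$, and the general case follows by iteration.

Let $N$ be the integer given by Proposition~\ref{prop:geom}(ii) for $c=C_1$. Taking $m=\abs{u}$ and $V=S_u$, we see that $\sigma^{\abs{u}-N}$, and hence $\sigma^j$, is injective on $\mho(u)$. So under $\bP_u$ the process $\{\sigma^jZ_n\}$ hits $\sigma^jw$ exactly when $\{Z_n\}$ hits $w$. Now (ii) follows from (i).
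\end{proof}

\section{The map from the Martin boundary}\label{sct:martin}

\subsection{Proof of Theorem~\ref{thm:surj}}
If $\abs{w}>Rn$, then the walk from $o$ cannot reach $w$ before time $n$, so
\[
\sum_{u}p_n(o,u)K(u,w)=1 .
\]
This is a finite sum over vertices of level at least $n$. Suppose that $\zeta\in\hG$ is a limit of vertices whose levels tend to infinity. Passing to the limit, we find for every $n$ a vertex $u_n$ with
\[
\abs{u_n}\geq n\qquad\text{and}\qquad K(u_n,\zeta)>0 .
\]
In particular $K(\cdot,\zeta)$ has infinite support, so $\zeta\notin\Gamma$. Since each level is finite, it follows that vertices are isolated in $\hG$ and that $\Mb$ is exactly the set of such limits.

The set $W_n=\{\eta\in\hG:K(u_n,\eta)>0\}$ is an open neighborhood of $\zeta$, and $W_n\cap\Gamma=\mho(u_n)$. So if vertices $w_i$ converge to $\zeta$, then for each $n$ their tiles eventually lie in $S_{u_n}$, which has diameter at most $C_1e^{-an}$. Therefore $w_i$ converges in $\Gamma\cup X$ to the unique point of $\bigcap_nS_{u_n}$, which we call $\Phi(\zeta)$.

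A point $\eta\in W_n\cap\Mb$ is a limit of vertices of $W_n$, so $\Phi(\eta)\in S_{u_n}$. Thus $\Phi$ is continuous at $\zeta$ along $\Mb$ as well as along $\Gamma$.

Finally, given $x\in X$, choose $w_i$ with $\abs{w_i}=i$ and $x\in A_{w_i}$. A subsequence converges to some $\zeta\in\Mb$, and $\Phi(\zeta)=x$. \qed

\subsection{A non-injective example}
Li and Qiu prove Theorem~\ref{thm:example} by analyzing a family of walks for the doubling map of the circle. Their mechanism, two competing growth rates along one ray, is already present on a tree.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $f$ be the shift on $X=\{0,1\}^{\mathbb N}$, and let $\rho_0(x,y)=2^{-n}$, where $n$ is the length of the longest common prefix of $x$ and $y$. Take $\lambda=2$ and $\xi=3/4$, and let $\alpha$ consist of the two cylinders of length one. Then $\Gamma$ is the binary tree.

First let $P(u)=\frac12\delta_{u0}+\frac12\delta_{u1}$. Then $K(u,w)$ equals $2^{\abs{u}}$ if $u$ is a prefix of $w$, and $0$ otherwise. So $\Phi(\zeta)$ determines $K(\cdot,\zeta)$. Being a continuous bijection of compact metrizable spaces, $\Phi$ is a homeomorphism.

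Next let
\[
P(u)=\tfrac14\delta_{u0}+\tfrac34\delta_{u1}\ \text{ if $u$ does not end in $1$},\qquad
P(v1)=\tfrac14\delta_{v10}+\tfrac14\delta_{v11}+\tfrac12\delta_{v01}.
\]
Assumptions (A)--(C) are clear, as is (D) for $\abs{u}\geq2$. For $\abs{u}=1$ we have $\sigma_*P(u)=\frac14\delta_0+\frac34\delta_1=P(o)$. For $n\geq1$, the word $0^n$ can be entered only from $0^{n-1}$, and $0^n1$ only from $0^n$ or $0^{n-1}1$. Hence
\[
G(1,0^n)=0,\qquad G(1,0^n1)=2^{-n},\qquad G(o,0^n1)=\frac34\sum_{j=0}^n4^{-j}2^{-(n-j)}\le\frac32\,2^{-n}.
\]
Thus $K(1,0^n)=0$ and $K(1,0^n1)\geq2/3$. Subsequential limits of $\{0^n\}$ and of $\{0^n1\}$ in $\hG$ are therefore distinct, and $\Phi$ sends both to $000\ldots$.
\end{proof}

\section{Dimension of the harmonic measure}\label{sct:dim}

\subsection{A Borel--Cantelli estimate}

\begin{lemma}\label{lem:key}
Let $\phi\colon\Gamma\to[0,\infty)$ satisfy $\sum_{\abs{w}=m}\phi(w)\le M$ for all $m$, and let $u\in\Gamma$. Then $\bP_u$-almost surely,
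\[
\phi(Z_n)\le n^3p_n(u,Z_n)\qquad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
The probability that the inequality fails at time $n$ is the sum of $p_n(u,w)$ over those $w$ with $0<p_n(u,w)<n^{-3}\phi(w)$. These $w$ have level at most $\abs{u}+Rn$, so the sum is at most $M(\abs{u}+Rn+1)n^{-3}$. This is summable in $n$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{The drift and the Green drift}

\begin{lemma}\label{lem:drift}
The limits $l$ and $l_G$ exist and are constant $\bP$-almost surely, with $1\le l\le R$ and $0\le l_G<\infty$.
\end{lemma}

\begin{proof}
Define a map $T$ on paths starting at $o$ by $Z_j\circ T=\sigma^{\abs{Z_1}}Z_{j+1}$. By induction, $Z_j\circ T^n=\sigma^{\abs{Z_n}}Z_{n+j}$. By the Markov property and Lemma~\ref{lem:shift}(i), the image of the path under $T^n$ has law $\bP$ and is independent of $Z_0,\dots,Z_n$. So $T$ preserves $\bP$. An invariant event is independent of $Z_0,\dots,Z_n$ for every $n$, hence of itself, so $T$ is ergodic. Since $\abs{Z_{n+m}}=\abs{Z_n}+\abs{Z_m}\circ T^n$, Kingman's theorem gives $l$, and (A) and (B) give its bounds.

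Take $N$ from Lemma~\ref{lem:shift}(ii) and put $g_n=-\log G(Z_N,Z_{N+n})\geq0$. Since $\abs{Z_n}\le\abs{Z_{N+n}}-N$, that lemma gives
\[
g_m\circ T^n=-\log G(Z_{N+n},Z_{N+n+m}).
\]
By (\ref{eq:green}), $g_{n+m}\le g_n+g_m\circ T^n$. The function $g_1$ takes finitely many values, so $g_n/n$ converges almost surely to a constant $l_G$.

It remains to replace $Z_N$ by $o$. Almost surely, for large $n$,
\[
G(o,Z_N)\,G(Z_N,Z_{N+n})\le G(o,Z_{N+n})\le n^3G(Z_N,Z_{N+n}).
\]
The first inequality is (\ref{eq:green}). For the second, condition on $Z_N=u$ and apply Lemma~\ref{lem:key} to $\phi=G(o,\cdot)$, using (\ref{eq:green}) and $p_n\le G$. Since $G(o,Z_N)>0$, we conclude that $-n^{-1}\log G(o,Z_n)\to l_G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}
For $w\in\Gamma$, put $U_w=\{x\in X:\rho(x,S_w)<2C_1e^{-a\abs{w}}\}$. If $\abs{w}=m$ and $x\in U_w$, then $A_w\subseteq B(x,3C_1e^{-am})$ by Lemma~\ref{lem:shadow}. Let $k$ be given by Proposition~\ref{prop:geom}(ii) for $c=6C_1$. If $m\geq k$, the words $w$ of level $m$ with $x\in U_w$ inject into level $k$. So for every $m$, each point lies in at most $(\#\alpha)^k$ of the sets $U_w$ with $\abs{w}=m$, and
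\[
\sum_{\abs{w}=m}\nu(U_w)\le(\#\alpha)^k .
\]

Put $r_n=2C_1e^{-a\abs{Z_n}}$. Since $Z_\infty\in S_{Z_n}$, we have $S_{Z_n}\subseteq B(Z_\infty,r_n)\subseteq U_{Z_n}$. By (\ref{eq:lower}) and Lemma~\ref{lem:key} with $\phi(w)=\nu(U_w)$, almost surely for large $n$,
\[
p_n(o,Z_n)\le G(o,Z_n)\le\nu(B(Z_\infty,r_n))\le\nu(U_{Z_n})\le n^3p_n(o,Z_n).
\]
This is (\ref{eq:chain}). Together with Lemma~\ref{lem:drift}, it yields
\[
\frac{-\log\nu(B(Z_\infty,r_n))}{n}\to l_G\qquad\text{and}\qquad\frac{-\log r_n}{n}\to al>0 .
\]
Every small $r$ lies in some interval $(r_{n+1},r_n]$, so by monotonicity the limit in (\ref{eq:local}) holds at $x=Z_\infty$ almost surely. Since $Z_\infty$ has law $\nu$, this proves (\ref{eq:local}).

We recall why (\ref{eq:local}) determines both dimensions. Put $\delta=l_G/(al)$, and let $E$ be the set where (\ref{eq:local}) holds. For each $\eta>0$, the set $E$ is covered by the sets
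\[
E_j=\{x:r^{\delta+\eta}\le\nu(B(x,r))\le r^{\delta-\eta}\text{ for }0<r\le1/j\},\qquad j\geq1 .
\]
If $\nu(A)>0$, then $\nu(A\cap E_j)>0$ for some $j$, and the mass distribution principle gives $\dim_HA\geq\delta-\eta$. Disjoint balls centered in $E_j$ with radii $t_i\le1/j$ satisfy $\sum_it_i^{\delta+\eta}\le1$, so $\dim_PE\le\sup_j\dim_PE_j\le\delta+\eta$. Let $\eta\to0$ and use $\dim_H\le\dim_P$. For either dimension, the infimum over sets of positive measure and the infimum over sets of full measure both equal $\delta$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
By (\ref{eq:chain}), $H_n=-n^{-1}\log p_n(o,Z_n)$ tends to $l_G$ almost surely. The vertex $Z_n$ takes at most $e^{bn}$ values, where $b=R\log(\#\alpha+1)$. Hence $\bP(H_n\geq b+t)\le e^{-tn}\le e^{-t}$ for $t\geq0$. So the nonnegative variables $H_n$ are uniformly integrable, and $\bE H_n\to l_G$.
\end{proof}

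\begin{rem}
Assumption (C) was not used in this section. With $\nu$ defined as the law of $Z_\infty$, Theorem~\ref{thm:dim} and Corollary~\ref{cor:entropy} hold under (A), (B), and (D) alone.
\end{rem}

\section{Quasi-invariance}\label{sct:quasi}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $\nu_u$ be the law of $Z_\infty$ under $\bP_u$. Since $f(A_w)\subseteq A_{\sigma w}$, the sequence $\sigma Z_n$ converges to $fZ_\infty$. By Lemma~\ref{lem:shift}(i), $f_*\nu_u=\nu_{\sigma u}$ for $u\neq o$. Conditioning on the first step gives the finite sum
\[
f_*\nu=\sum_up(o,u)\,\nu_{\sigma u}.
\]
The terms with $\abs{u}=1$ show that $f_*\nu\geq\bP(\abs{Z_1}=1)\,\nu$. The Markov property at the time of hitting $v$ gives $G(o,v)\nu_v\le\nu$, so $f_*\nu\le\bigl(\sum_up(o,u)/G(o,\sigma u)\bigr)\nu$. By (C), both constants are positive and finite.
\end{proof}

\appendix
\section{Geometry of the tile graph}

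We prove Proposition~\ref{prop:geom} by comparing the Gromov product with the time at which two orbits separate. Comparisons of this kind go back to \cite[Chapters~8 and~10]{BM17}; see also \cite[Chapter~3]{HP09}. We write $\diam_0$ for $\rho_0$-diameter.

\begin{lemma}\label{lem:tiles}
\begin{enumerate}[\rm(a)]
\item The tiles of each level cover $X$, every tile has nonempty interior, and $f(A_u)=A_{\sigma u}$ if $\abs{u}\geq2$.
\item There is $C>0$ such that $\diam_0A_u\le C\lambda^{-\abs{u}}$ for all $u$.
\item If $\abs{v},\abs{w}\geq2$, $\sigma v=\sigma w$, and $\diam_0(A_v\cup A_w)\le\xi$, then $v=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\inter A_j$ have dense union and $f(\inter A_i)$ is open. So $f(A_i)=\overline{f(\inter A_i)}$ is a union of members of $\alpha$. Hence every orbit has an admissible itinerary, which gives the covering property. For an admissible word $iw$ with $w\neq o$, we have $A_{iw}=A_i\cap f^{-1}A_w$ and $A_w\subseteq f(A_i)$. Thus $f(A_{iw})=A_w$. If $\inter A_w$ is nonempty, it meets $f(\inter A_i)$, so $\inter A_{iw}$ is nonempty. This proves (a) by induction.

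For $j<\abs{u}$, the set $f^j(A_u)$ lies in a member of $\alpha$. So $f$ expands distances on it by at least $\lambda$, and (b) follows.

In (c), $f$ is injective on $A_v\cup A_w$ and $f(A_v)=f(A_w)$, so $A_v=A_w$. This set has nonempty interior and lies in $A_{v_1}\cap A_{w_1}$. Hence $v_1=w_1$.
\end{proof}

Choose $n_0\geq1$ such that $\diam_0A_u<\xi/3$ for $\abs{u}>n_0$. Choose $\epsilon\in(0,\xi/3)$ smaller than the $\rho_0$-distance between any two disjoint tiles of levels at most $n_0$. The \emph{separation time} of $x,y\in X$ is
\[
s(x,y)=\inf\{j\geq0:\rho_0(f^jx,f^jy)\geq\epsilon\}\in[0,\infty].
\]
If $s(x,y)\geq n$, then $\rho_0(f^jx,f^jy)<\epsilon\lambda^{j+1-n}$ for $0\le j<n$, by expansion. Together with the uniform continuity of $f$, this shows that $s(x,y)\to\infty$ if and only if $\rho_0(x,y)\to0$. It also shows that, for any integer $k_0$ with $\lambda^{k_0}\geq2$,
\begin{equation}\label{eq:ultra}
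s(x,z)\geq\min\{s(x,y),s(y,z)\}-k_0 .
\end{equation}

\begin{lemma}\label{lem:product}
Uniformly in $u,v\in\Gamma$, $x\in A_u$, and $y\in A_v$,
\[
\Gp{u,v}=\min\{\abs{u},\abs{v},s(x,y)\}+O(1).
\]
\end{lemma}

\begin{proof}
We first claim that if $s(x,y)\geq n$, then any two tiles $A\ni x$ and $A'\ni y$ of level $n$ meet. For $n\le n_0$ this follows from the choice of $\epsilon$. For $n>n_0$, the tiles $f(A)$ and $f(A')$ meet by induction. Since $\diam_0(A\cup A')<\xi$, the map $f$ is injective on $A\cup A'$, so $A$ meets $A'$.

Now let $n=\min\{\abs{u},\abs{v},s(x,y)\}$. By the claim, the prefixes of $u$ and $v$ of length $n$ are equal or adjacent. So $d(u,v)\le\abs{u}+\abs{v}-2n+1$, that is, $\Gp{u,v}\geq n-1/2$.

Conversely, put $t=\Gp{u,v}$, and note that $t\le\min\{\abs{u},\abs{v}\}$. Let $u=w^0,\dots,w^L=v$ be a geodesic, and put $i_0=\abs{u}-t$. Then
\[
\abs{w^i}\geq\max\{\abs{u}-i,\ \abs{v}-L+i\}=t+\abs{i-i_0}.
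\]
For an integer $0\le j\le t$, the sets $f^j(A_{w^i})\subseteq A_{\sigma^jw^i}$ form a chain from $f^jx$ to $f^jy$. By Lemma~\ref{lem:tiles}(b),
\[
\rho_0(f^jx,f^jy)\le C\sum_{i=0}^L\lambda^{j-t-\abs{i-i_0}}\le\frac{2C}{1-\lambda^{-1}}\,\lambda^{j-t}.
\]
This is less than $\epsilon$ whenever $t-j$ exceeds a fixed constant. Hence $s(x,y)\geq t-O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Hyperbolicity follows from Lemma~\ref{lem:product} and (\ref{eq:ultra}). Given vertices $u_i$, choose $x_i\in A_{u_i}$. By Lemma~\ref{lem:product}, $\Gp{u_i,u_j}\to\infty$ if and only if $\abs{u_i}\to\infty$ and $\{x_i\}$ converges in $X$. Two such sequences are equivalent if and only if the limits agree. Every $x\in X$ arises as a limit, because it lies in a tile of each level. This identifies $\partial\Gamma$ with $X$. Representing points by tiles that contain them, we get
\[
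\Gp{x,y}=s(x,y)+O(1),\qquad\Gp{u,y}=\min\{\abs{u},s(x,y)\}+O(1)\quad\text{for }x\in A_u .
\]
So the identification is a homeomorphism, and vertices converge as stated. Moreover, an $a$-visual metric agrees with $e^{-as}$ up to a bounded factor.

For (i), Lemma~\ref{lem:product} with $v=u$ gives $s(x,y)\geq\abs{u}-O(1)$ for all $x,y\in A_u$.

For (ii), there is an integer $k\geq1$, depending on $c$ but not on $m$ or $V$, such that $s(x,y)\geq m-k$ for all $x,y\in V$. Hence $\diam_0f^j(V)<\xi$ for $0\le j<m-k$. Let $v$ and $w$ have levels at least $m$ and tiles in $V$. For each such $j$, the words $\sigma^jv$ and $\sigma^jw$ have levels at least $2$ and tiles in $f^j(V)$. By Lemma~\ref{lem:tiles}(c), $\sigma^{j+1}v=\sigma^{j+1}w$ implies $\sigma^jv=\sigma^jw$. Therefore $\sigma^{m-k}v=\sigma^{m-k}w$ implies $v=w$.
\end{proof}

\end{document}
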